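\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\plim}[1]{#1\text{-}\lim_{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rng}{rng}

\begin{document}
\title[Large countably compact Abelian groups]{Arbitrarily large countably compact Abelian groups without infinite compact subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

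\begin{abstract}
We prove in $\ZFC$ that an Abelian group satisfying two conditions on its cardinal invariants has a Hausdorff group topology with countably compact finite powers and no infinite compact subsets. This applies to all Boolean and all torsion-free groups of size $\kappa=\kappa^\omega$, so there are arbitrarily large countably compact groups without non-trivial convergent sequences, which answers a question of Bellini and Tomita. It also applies to every Abelian group admitting a compact group topology, and it removes Martin's Axiom from the Dikranjan--Tkachenko classification of the countably compact Abelian groups of size $\cc$.
\end{abstract}

\maketitle

\section{Introduction}

It is a classical fact that infinite compact groups contain non-trivial convergent sequences. Countably compact groups need not: solving a problem of van Douwen \cite{vD1}, Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS} found in $\ZFC$ a countably compact Boolean group of size $\cc$ without such sequences. It is natural to ask which other groups can be topologized in this way.

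\begin{question}[Bellini--Tomita \cite{BT}]\label{Q:size}
How large can a $\ZFC$ example of a countably compact group without non-trivial convergent sequences be?
\end{question}

\begin{question}[Dikranjan--Shakhmatov \cite{DS05,DS07}]\label{Q:DS}
Which Abelian groups admit a countably compact group topology? Do they all admit one without non-trivial convergent sequences?
\end{question}

In $\ZFC$, Tomita and Trianon-Fraga \cite{TT} obtained a Boolean example of size $2^\cc$, and recently Trianon Fraga and Rodrigues \cite{TR} treated all torsion-free Abelian groups of size $\cc$. The more general results known to us need additional axioms. Dikranjan and Tkachenko \cite{DT} settled Question \ref{Q:DS} for groups of size $\cc$ under Martin's Axiom, a hypothesis later weakened in \cite{BBRT}. Dikranjan and Shakhmatov \cite{DS05} reached size $2^\cc$ by forcing. Arbitrarily large examples were built from a selective ultrafilter, for torsion groups \cite{CT} and for rational vector spaces \cite{BRT}, and from $\cc$ incomparable selective ultrafilters for free Abelian groups \cite{BHRT}.

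\smallskip

We answer Question \ref{Q:size}, and a large part of Question \ref{Q:DS}, in $\ZFC$. From now on groups are Abelian and topological groups are Hausdorff. We write $r_0(G)$ for the free rank of $G$, and $mG[n]=\{ma: a\in G,\ na=0\}$. The group $G$ is \emph{bounded} if $nG=0$ for some $n\geq1$.

\begin{theorem}\label{Th:main}
Let $G$ be an Abelian group such that
\begin{enumerate}[\upshape (a)]
\item for all $m,n\geq 1$, either $mG[n]$ is finite or $|mG[n]|^\omega=|mG[n]|$, and
\item either $G$ is bounded or $r_0(G)=|nG|^\omega$ for some $n\geq 1$.
\end{enumerate}
Then $G$ has a group topology in which all compact sets are finite and all finite powers of $G$ are countably compact. If $G$ is bounded, $G^\omega$ can be made countably compact as well.
\end{theorem}

Such a topology has, in particular, no non-trivial convergent sequences.

\begin{corollary}\label{Cor:main}
Conditions {\upshape (a)} and {\upshape (b)}, and hence the conclusion of Theorem \ref{Th:main}, hold in each of the following cases:
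\begin{enumerate}[\upshape (1)]
\item $G$ is Boolean or torsion-free, and $|G|^\omega=|G|$;
\item $|G|=\cc$ and $G$ admits a countably compact group topology;
\item $G$ admits a compact group topology;
\item $G$ is torsion or torsion-free, $G$ admits a pseudocompact group topology, and either $|G|<\cc^{+\omega}$ or $\GCH$ holds.
\end{enumerate}
\end{corollary}

So (a) and (b) characterize the groups admitting a countably compact group topology among those of size $\cc$ and, under $\GCH$, among the torsion and the torsion-free groups of any size.

The constructions in \cite{HMRS,TR} spend one ultrafilter on each sequence. In a group of size greater than $2^\cc$ a single ultrafilter has to serve many sequences, and their limits have to respect every linear relation among them. Our main new ingredient, Theorem \ref{Th:cover}, says that in any group, of any size, the sequences can be sorted up to subsequences into just $\cc$ groups of sequences on which characters can be prescribed almost freely.

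\smallskip

Section 2 collects notation and facts about characters. In Section 3 we introduce Kronecker groups of sequences and prove Theorem \ref{Th:cover}. In Section 4 we attach one ultrafilter to each of these groups and prove Theorem \ref{Th:main} and Corollary \ref{Cor:main}. Section 5 describes what remains open.

\section{Notation and terminology}

For a free ultrafilter $p$ on $\omega$, we write $x=\plim{p}x_n$ if $\{n:x_n\in U\}\in p$ for every neighbourhood $U$ of $x$. A space is countably compact exactly when each sequence in it has a $p$-limit for some $p$. Call a property of infinite subsets of $\omega$ \emph{generic} if it passes from $A$ to every infinite $A'\subseteq^*A$ and every infinite set has an infinite subset with the property. Taking pseudo-intersections shows that a conjunction of countably many generic properties is generic.

\medskip

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t\in\mathbb T$ to $0$. The \emph{characters} of a group $G$ form the compact group $\widehat G=\mathrm{Hom}(G,\mathbb T)$. For finite $E\subseteq G$ put $\|\chi\|_E=\max_{a\in E}\|\chi(a)\|$, with $\|\chi\|_\varnothing=0$. For $N\leq G$ let $N^\perp$ be the group of characters of $G$ vanishing on $N$. Characters of subgroups extend to $G$. Hence, if $T,N\leq G$, a character of $T$ vanishing on $T\cap N$ extends to a member of $N^\perp$. Also, if $a\notin N$, then $\|\chi(a)\|\geq1/3$ for some $\chi\in N^\perp$.

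Part (2) of the next fact is a form of Kronecker's approximation theorem; compare the uniform Kronecker lemma of \cite{TR}, which is also proved by Haar averaging.

\begin{fact}\label{F:approx}
Let $T,N\leq G$, let $E\subseteq T$ be finite, and let $\eps>0$.
\begin{enumerate}[(1)]
\item There are a finite $F\subseteq T\cap N$ and $\delta>0$ such that for every $\chi\in\widehat G$ with $\|\chi\|_F\leq\delta$ there is $\chi'\in N^\perp$ with $\|\chi-\chi'\|_E<\eps$.
\item There is a finite $F\subseteq T\setminus N$ such that for every $K\leq G$ disjoint from $F$ and every $\chi\in N^\perp$ there is $\chi'\in K^\perp$ with $\|\chi-\chi'\|_E<\eps$.
\end{enumerate}
\end{fact}

\begin{proof}
By the remark on extensions we may assume $G=T$. For (1), the compact sets $\{\chi:\|\chi\|_F\leq\delta\}$ form a downward directed family with intersection $N^\perp$. So one of them lies in the open set $N^\perp+\{\chi:\|\chi\|_E<\eps\}$.

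For (2), suppose that every finite $F\subseteq G\setminus N$ has a counterexample $(K_F,\chi_F)$. Along a subnet, $\chi_F\to\chi\in N^\perp$ and the indicator functions of the $K_F$ converge pointwise to that of a subgroup $K\leq N$. These functions are the Fourier transforms of the Haar probability measures of $K_F^\perp$ and $K^\perp$, so the measures converge weak$^*$. The open set $O=\{\psi:\|\psi-\chi\|_E<\eps/2\}$ has positive limit measure, because $\chi\in K^\perp$. Thus eventually $O$ meets $K_F^\perp$ and contains $\chi_F$, a contradiction.
\end{proof}

We quote two standard results.

\begin{fact}[Pr\"ufer, Kulikov; {\cite[\S\S17--18]{Fu}}]\label{F:cyclic}
A bounded group is a direct sum of cyclic groups. Every group is the union of an increasing sequence of subgroups which are direct sums of cyclic groups.
\end{fact}

\begin{fact}[Efron--Stein; {\cite[Chapter 3]{BLM}}]\label{F:ES}
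If a measurable function of $k$ independent random variables changes by at most $1$ whenever one variable is changed, then its variance is at most $k$.
\end{fact}

We identify $G$ with the group of constant sequences in $G^\omega$, and $e_n\colon G^\omega\to G$ is evaluation at $n$. For infinite $A\subseteq\omega$, $C_A$ is the group of sequences which are eventually constant on $A$, and $C=C_\omega$. Juxtaposition denotes composition. For instance, if $T\subseteq G^\omega$, $\pi$ is a homomorphism on $G$ and $\sigma\in\omega^\omega$, then $\pi T=\{\pi\circ f:f\in T\}$ and $T\sigma=\{f\circ\sigma:f\in T\}$.

\section{Kronecker groups of sequences}

The following notion will take the place of linear independence in \cite{HMRS}. It is modelled on the $\eps$-Kronecker sets of harmonic analysis \cite{GH}.

\begin{definition}
Let $A\subseteq\omega$ be infinite, $N\leq G^\omega$ and $H\leq G$. A set $T\subseteq G^\omega$ is \emph{$(N,H)$-Kronecker on $A$} if for every finite $E\subseteq T$ and $\eps>0$ there is $m\in\omega$ with the following property: for every sequence $\langle\chi_n:n\in A\rangle$ in $N^\perp$ there is $\Phi\in H^\perp\subseteq\widehat G$ such that
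\[
\|\Phi e_n-\chi_n\|_E\leq\eps\quad\text{for all }n\in A\setminus m.
\]
We say \emph{Kronecker on $A$} for $(C_A,0)$-Kronecker on $A$, and omit $A$ when $A=\omega$.
\end{definition}

The property depends only on the finite subsets of $T$, and it passes to the group generated by $T$. It is preserved if $N$ is enlarged, $H$ is shrunk, or $A$ is replaced by an infinite $A'\subseteq^*A$. If $T$ is Kronecker on $A$ and $\sigma$ is the increasing enumeration of $A$, then $T\sigma$ is Kronecker, since $f\mapsto f\sigma$ maps $C_A$ into $C$.

Our goal in this section is the following covering theorem.

\begin{theorem}\label{Th:cover}
For every group $G$ there is a family $\mathcal S$ of at most $\cc$ Kronecker subgroups of $G^\omega$, each containing $C$, such that for every countable $W\subseteq G^\omega$ there are $S\in\mathcal S$ and a strictly increasing $\sigma\in\omega^\omega$ with $W\sigma\subseteq S$.
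\end{theorem}

We first show that the property can be verified in two steps, and then deal with a single countable set.

\begin{lemma}\label{L:two}
Let $T,N,N'\leq G^\omega$ and $H\leq G$. If $T$ is $(N',H)$-Kronecker on $A$ and $T\cap N'$ is $(N,H)$-Kronecker on $A$, then $T$ is $(N,H)$-Kronecker on $A$.
\end{lemma}

\begin{proof}
Given $E$ and $\eps$, take $F\subseteq T\cap N'$ and $\delta$ from Fact \ref{F:approx}(1) for $\eps/2$. Let $m$ witness the first hypothesis for $(E,\eps/2)$ and the second for $(F,\delta)$, and let $n$ range over $A\setminus m$. Given $\chi_n\in N^\perp$, choose $\Phi_1\in H^\perp$ with $\|\chi_n-\Phi_1e_n\|_F\leq\delta$. There are $\chi'_n\in N'^\perp$ with $\|\chi_n-\Phi_1e_n-\chi_n'\|_E<\eps/2$, and $\Phi_2\in H^\perp$ with $\|\Phi_2e_n-\chi'_n\|_E\leq\eps/2$. Then $\Phi_1+\Phi_2$ works.
\end{proof}

\begin{lemma}\label{L:countable}
For countable $T\subseteq G^\omega$, the property ``$T$ is Kronecker on $A$'' is generic.
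\end{lemma}

\begin{proof}
The property passes to almost subsets. Let $A$ be infinite. We may assume that $T$ is a group and, shrinking $A$, that each $f\in T$ is eventually constant or eventually one-to-one on $A$. Let $G_0=\{a_j:j\in\omega\}$ be a subgroup containing all terms of members of $T$, and write $T$ as an increasing union of finite sets $E_k$. We choose $n_0<n_1<\cdots$ in $A$ so that, with
\[
F_k=\{a_j:j<k\}\cup\{f(n_j):f\in E_k,\ j<k\},
\]
for every $\theta\in C_A^\perp$ there is $\Psi\in\widehat G$ satisfying
\begin{equation}\label{e:step}
\|\Psi\|_{F_k}\leq2^{-k}\quad\text{and}\quad\|\Psi e_{n_k}-\theta\|_{E_k}\leq2^{-k}.
\end{equation}
To find $n_k$, let $N$ be the group of sequences which are eventually $0$ on $A$. Apply Fact \ref{F:approx}(2) in $G^\omega$ to $T+G_0$, $N$, $E_k\cup F_k$ and $2^{-k}$. Each member of $(T+G_0)\setminus N$ is non-zero at almost all $n\in A$, so we may take $K=\ker e_n$ for any large $n\in A$. The members of $K^\perp$ have the form $\Psi e_n$, and $\theta$ vanishes on $N$ and on $F_k$. This gives \eqref{e:step}.

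We show that $T$ is $(C_A,0)$-Kronecker, and hence Kronecker, on $\{n_k:k\in\omega\}$. Given $E$ and $\eps$, take $F\subseteq T\cap C_A$ and $\delta$ from Fact \ref{F:approx}(1) for $\eps/2$. Let $l$ be so large that $E\subseteq E_l$, $2^{1-l}\leq\min\{\delta,\eps/2\}$, and $f(n_k)\in F_l$ for all $f\in F$ and $k\geq l$. Given $\chi_n\in C_A^\perp$, define $\Psi_k$ for $k\geq l$ by recursion. The character
\[
\chi_{n_k}-\sum_{l\leq j<k}\Psi_je_{n_k}
\]
has norm at most $\delta$ on $F$, so on $E$ it is within $\eps/2$ of some $\theta\in C_A^\perp$. Let $\Psi_k$ satisfy \eqref{e:step} for this $\theta$. The series $\sum_{k\geq l}\Psi_k$ converges pointwise on $G_0$; extend its sum to $\Phi\in\widehat G$. For $k\geq l$,
\[
\|\Phi e_{n_k}-\chi_{n_k}\|_E\leq\eps/2+2^{-k}+\sum_{j>k}2^{-j}\leq\eps.\qedhere
\]
\end{proof}

Next we need a version of Lemma \ref{L:countable} which holds modulo many subgroups at once. Let $Q=\mathbb Q\oplus\mathbb Q/\mathbb Z$, fix an infinite cardinal $\kappa$, and let $D=Q^{(\kappa)}$ be the direct sum of $\kappa$ copies of $Q$. For $Y\subseteq\kappa$, let $D_Y$ be the subgroup of elements supported in $Y$, and $r_Y\colon D\to D_Y$ the projection.

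Fix a maximal almost disjoint family $\mathcal A$ of countably infinite subsets of $\kappa$. Call $Y\subseteq\kappa$ \emph{closed} if it contains every $B\in\mathcal A$ for which $B\cap Y$ is infinite. Finite sets and finite unions of closed sets are closed.

\begin{lemma}\label{L:closed}
Let $P\subseteq\kappa$ be countable.
\begin{enumerate}[\upshape (1)]
\item $P$ is contained in a closed set of size at most $\cc$.
\item There is a countable $\mathcal A_P\subseteq\mathcal A$ such that, whenever $Y$ is closed and $P\setminus Y$ is infinite, some $B\in\mathcal A_P$ has $B\cap P$ infinite and $B\cap Y$ finite.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $\mathcal A$ is determined by any of its infinite subsets. So a set of size at most $\cc$ has infinite intersection with at most $\cc$ members of $\mathcal A$. Adding these to the set and iterating $\omega_1$ times proves (1).

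By maximality, all but finitely many $\xi\in P$ belong to some $B_\xi\in\mathcal A$ with $B_\xi\cap P$ infinite. Let $\mathcal A_P$ consist of these $B_\xi$. If $Y$ is as in (2), some such $\xi$ lies outside $Y$. Then $B_\xi\not\subseteq Y$, so $B_\xi\cap Y$ is finite.
\end{proof}

A possibly improper ideal $\I$ on $\kappa$ is \emph{admissible} if it contains the finite sets and is generated by closed sets. For such $\I$ let
\[
N_A(\I)=\Big\{f\in D^\omega:\bigcup_{n\in A}\supp f(n)\in\I\Big\}.
\]
If $A'\subseteq^*A$, then $N_A(\I)\leq N_{A'}(\I)$. Say that $A$ \emph{decides $f$ for $\I$} if either $f\in N_A(\I)$, or $f\notin N_{A'}(\I)$ for every infinite $A'\subseteq^*A$. This is a generic property. Say that $T\subseteq D^\omega$ is \emph{Kronecker over $\I$ on $A$} if it is $(N_A(\I),D_Y)$-Kronecker on $A$ for every $Y\in\I$. As before, $T\sigma$ is then Kronecker over $\I$ on $\omega$, where $\sigma$ enumerates $A$.

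The point of the next proposition is that $\I$ may need any number of generators.

\begin{proposition}\label{P:relative}
For countable $T\subseteq D^\omega$ and admissible $\I$, the property ``$T$ is Kronecker over $\I$ on $A$'' is generic.
\end{proposition}

\begin{proof}
The property passes to almost subsets, and it is the conjunction of the same properties for the finite subsets of $T$. So assume that $T$ is a finitely generated group, and let $A$ be infinite. Only countably many coordinates occur in $T$. We may therefore shrink $A$ so that, for all $f\in T$ and $\xi<\kappa$, the value $f(n)(\xi)$ is eventually zero or eventually non-zero on $A$. Let $P(f)$ be the countable set of those $\xi$ for which it is eventually non-zero. Further shrinking of $A$ does not change $P(f)$.

Since $P(f-g)\subseteq P(f)\cup P(g)$, the set
\[
T_1=\{f\in T:P(f)\in\I\}
\]
is a subgroup of $T$, and so is finitely generated. Hence one set $Y_0\in\I$ contains $P(f)$ for all $f\in T_1$. For the same reason the sets
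\[
s_n=\bigcup_{f\in T_1}\supp f(n)\setminus Y_0\qquad(n\in A)
\]
are finite, and each $\xi$ belongs to only finitely many of them. Let $\mathcal Z$ be the countable family of all finite unions of sets $B\setminus s$, where $B\in\bigcup_{f\in T}\mathcal A_{P(f)}$ and $s\subseteq B$ is finite. Using Lemma \ref{L:countable}, shrink $A$ so that
\begin{enumerate}[(i)]
\item $r_ZT$ is Kronecker on $A$ for every $Z\in\mathcal Z$,
\item $A$ decides every $f\in T_1$ for $\I$, and
\item the sets $s_n$, $n\in A$, are pairwise disjoint.
\end{enumerate}
It is enough to consider closed $Y\in\I$ with $Y_0\subseteq Y$. Fix one. By Lemma \ref{L:two}, the next two claims finish the proof.

\begin{claim}
$T$ is $(T_1,D_Y)$-Kronecker on $A$.
\end{claim}

Given $E$ and $\eps$, take $F\subseteq T\setminus T_1$ from Fact \ref{F:approx}(2) for $\eps/2$. For $f\in F$ the set $P(f)\setminus Y$ is infinite. So Lemma \ref{L:closed}(2) yields $Z\in\mathcal Z$, disjoint from $Y$, which has infinite intersection with $P(f)$ for every $f\in F$. Since supports are finite, the group
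\[
K=\{f\in D^\omega:r_Zf\in C_A\}
\]
is disjoint from $F$. Let $m$ witness (i) for $r_ZE$ and $\eps/2$.

Given $\chi_n\in T_1^\perp$, choose $\chi'_n\in K^\perp$ with $\|\chi_n-\chi'_n\|_E<\eps/2$. The group $K$ contains $C_A$ and every $f-r_Zf$, so $\chi_n'\in C_A^\perp$ and $\chi'_n(f)=\chi'_n(r_Zf)$. By (i) there is $\Phi\in\widehat D$ with $\|\Phi r_Ze_n-\chi'_n\|_E\leq\eps/2$ for $n\in A\setminus m$. The character $\Phi r_Z$ vanishes on $D_Y$, and the claim follows.

\begin{claim}
$T_1$ is $(N_A(\I),D_Y)$-Kronecker on $A$.
\end{claim}

Given $E$ and $\eps$, take $F\subseteq T_1\setminus N_A(\I)$ from Fact \ref{F:approx}(2). By (ii) there is $m$ such that $\supp f(n)\not\subseteq Y$ for all $f\in F$ and $n\in A\setminus m$. For these $n$ the kernel of $r_{s_n\setminus Y}e_n$ is disjoint from $F$. So, given $\chi_n\in N_A(\I)^\perp$, there are $\Phi_n\in\widehat D$ with
\[
\|\Phi_nr_{s_n\setminus Y}e_n-\chi_n\|_E<\eps.
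\]
By (iii), $\Phi=\sum_{n\in A\setminus m}\Phi_nr_{s_n\setminus Y}$ is a well-defined member of $D_Y^\perp$. If $f\in T_1$ and $n\in A\setminus m$, then $\supp f(n)\subseteq s_n\cup Y$, so only the $n$-th summand contributes to $\Phi(f(n))$. Thus $\Phi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:cover}]
By the structure theorem for divisible groups, $G$ embeds in $D=Q^{(\kappa)}$ for some $\kappa$. If $S\leq D^\omega$ is Kronecker, then $S\cap G^\omega$ is Kronecker as a subgroup of $G^\omega$, by extension and restriction of characters. So we may assume $G=D$.

List the closed sets of size at most $\cc$ as $\{Y_\alpha:\alpha<\lambda\}$. Let $\I_\alpha$ be the admissible ideal generated by the finite sets and the $Y_\beta$ with $\beta<\alpha$. Let $L$ be the free Abelian group of rank $\cc$, and fix surjective homomorphisms $\pi_\alpha\colon L\to D_{Y_\alpha}$.

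A \emph{pattern} is a pair $(R,T)$, where $R$ is a countable Kronecker subgroup of $Q^\omega$ containing the eventually constant sequences, and $T$ is a countable subgroup of $L^\omega$. There are at most $\cc$ patterns. For each pattern we define an increasing chain $\langle S_\alpha:\alpha\leq\lambda\rangle$ of subgroups of $D^\omega$, taking unions at limits. Let $S_0=R^{(\kappa)}$ be the group of sequences which are supported in a single finite set and all of whose coordinates belong to $R$. Note that $C\leq S_0$. Say that $\alpha$ is \emph{accepted} if
\begin{enumerate}[(A)]
\item $\pi_\alpha T$ is Kronecker over $\I_\alpha$ on $\omega$, and
\item $\pi_\alpha T\cap N_\omega(\I_\alpha)\subseteq S_\alpha$.
\end{enumerate}
Put $S_{\alpha+1}=S_\alpha+\pi_\alpha T$ if $\alpha$ is accepted, and $S_{\alpha+1}=S_\alpha$ otherwise. Then $S_\alpha\leq N_\omega(\I_\alpha)$ for all $\alpha<\lambda$. Let $\mathcal S$ consist of the groups $S_\lambda$, one for each pattern.

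\begin{claim}
Every $S_\alpha$ is Kronecker.
\end{claim}

For $S_0$, use the Kronecker property of $R$ separately in each of the finitely many coordinates involved. Limit steps are immediate. Suppose that $S_\alpha$ is Kronecker and $\alpha$ is accepted, and write $N'=N_\omega(\I_\alpha)$. Any finite subset of $S_\alpha$ lies in $(D_Y)^\omega$ for some $Y\in\I_\alpha$. It is then annihilated by every member of $N'^\perp$, and by every $\Phi e_n$ with $\Phi\in D_Y^\perp$. Hence (A) shows that $S_\alpha\cup\pi_\alpha T$, and so $S_{\alpha+1}$, is $(N',0)$-Kronecker. By (B), $S_{\alpha+1}\cap N'=S_\alpha$. Lemma \ref{L:two} now proves the claim.

\medskip

Let $W\subseteq D^\omega$ be countable. We find a pattern for it by closing off. We construct increasing sequences of countable groups $R_j\leq Q^\omega$ and $T_j\leq L^\omega$ and of countable sets $\Lambda_j\subseteq\lambda$, and a decreasing sequence of infinite sets $A_j\subseteq\omega$. By Lemma \ref{L:closed}(1) there are $\alpha_0$ and a countable $T_0$ with $W\subseteq\pi_{\alpha_0}T_0$. Let $\Lambda_0=\{\alpha_0\}$ and $A_0=\omega$, and let $R_0$ be the group of eventually constant sequences in $Q$.

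At step $j$, use Lemma \ref{L:countable} and Proposition \ref{P:relative} to choose $A_{j+1}\subseteq A_j$ so that $R_j$ is Kronecker on $A_{j+1}$ and, for every $\alpha\in\Lambda_j$,
\begin{itemize}
\item $\pi_\alpha T_j$ is Kronecker over $\I_\alpha$ on $A_{j+1}$, and
\item $A_{j+1}$ decides every member of $\pi_\alpha T_j$ for $\I_\alpha$.
\end{itemize}
Suppose that $\alpha\in\Lambda_j$ and $f\in\pi_\alpha T_j\cap N_{A_{j+1}}(\I_\alpha)$. Splitting the supports among finitely many generators of $\I_\alpha$, we can write
\begin{equation}\label{e:split}
f(n)=f'(n)+\sum_{i<k}\pi_{\beta_i}(t_i(n))\qquad(n\in A_{j+1}),
\end{equation}
where $f'$ is supported in a single finite set, $\beta_i<\alpha$ and $t_i\in L^\omega$. For each such pair $(\alpha,f)$, put the coordinates of $f'$ into $R_{j+1}$, the $t_i$ into $T_{j+1}$, and the $\beta_i$ into $\Lambda_{j+1}$.

Let $\sigma$ be the increasing enumeration of a pseudo-intersection $A$ of the $A_j$. Then $R=\bigcup_jR_j\sigma$ and $T=\bigcup_jT_j\sigma$ form a pattern. We show by induction that it accepts every $\alpha\in\bigcup_j\Lambda_j$. Condition (A) holds by construction. For (B), a member of $\pi_\alpha T\cap N_\omega(\I_\alpha)$ has the form $f\sigma$, where $f\in\pi_\alpha T_j\cap N_A(\I_\alpha)$ for some $j$ with $\alpha\in\Lambda_j$. As $A_{j+1}$ decides $f$, we have $f\in N_{A_{j+1}}(\I_\alpha)$. By \eqref{e:split}, $f\sigma$ differs from $f'\sigma+\sum_i\pi_{\beta_i}t_i\sigma$ by a member of $C$. Here $f'\sigma\in S_0$, and each $\beta_i$ is accepted by the induction hypothesis. So $f\sigma\in S_\alpha$.

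In particular $\alpha_0$ is accepted, and $W\sigma\subseteq\pi_{\alpha_0}T\subseteq S_\lambda$.
\end{proof}

\section{Countably compact groups without infinite compact subsets}

Our ultrafilters are a variant of those in \cite[Section 4]{HMRS}. Partition $\omega$ into non-empty intervals $I_k=[m_k,m_{k+1})$ with
\begin{equation}\label{e:blocks}
\sqrt{|I_k|}\geq k\cdot2^{k^2(m_k+1)}.
\end{equation}
Let $\mathcal F$ be the filter of all $V\subseteq\omega$ with $|V\cap I_k|/|I_k|\to1$. Fix an almost disjoint family $\{A_\gamma:\gamma\leq\cc\}$ of infinite subsets of $\omega$. For $\gamma\leq\cc$ let $p_\gamma$ be an ultrafilter which extends $\mathcal F$ and contains $\bigcup_{k\in A_\gamma}I_k$. The last one, $p_\cc$, will be used only to rule out infinite compact sets.

In \cite{HMRS,TR} a few points are deleted from each interval to achieve independence from what came before. We replace this algebraic step by a measure estimate, which is insensitive to torsion. For finite $E\subseteq G^\omega$ and finite $I\subseteq\omega$, say that $E$ is \emph{$\eps$-free on $I$} if for every $\langle\chi_n:n\in I\rangle$ in $C^\perp$ there is $\Phi\in\widehat G$ with $\|\Phi e_n-\chi_n\|_E\leq\eps$ for all $n\in I$.

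\begin{lemma}\label{L:block}
Let $E$ be $\eps$-free on $I$, let $F\subseteq G$ be finite, and let $r\geq1$ be an integer. For every $\langle\theta_n:n\in I\rangle$ in $C^\perp$ there is $\Psi\in\widehat G$ such that $\|\Psi\|_F\leq1/r$, and $\|\Psi e_n-\theta_n\|_E\leq2\eps$ for all but at most $r^{|F|}\sqrt{|I|}$ many $n\in I$.
\end{lemma}

\begin{proof}
Let $\Gamma\leq\mathbb T^E$ be the compact group of restrictions to $E$ of members of $C^\perp$. Give $\Gamma^I$ its Haar probability measure, and regard $\theta=\langle\theta_n\rangle$ as a point of $\Gamma^I$. Cover $\mathbb T^F$ by $r^{|F|}$ closed cubes of side $1/r$. To each cube associate the compact set of all $\tau\in\Gamma^I$ for which some $\Phi\in\widehat G$ has $\Phi{\restriction}F$ in the cube and $\|\Phi e_n-\tau_n\|_E\leq\eps$ for all $n\in I$. These sets cover $\Gamma^I$, so one of them, $\Omega$, has measure $\mu\geq r^{-|F|}$.

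Let $d(\tau)$ be the least number of coordinates in which $\tau$ differs from a point of $\Omega$. This function is Borel, as its sublevel sets are compact. Let $d_0$ be its minimum on $\Omega+\theta$. Since $d=0$ on $\Omega$, and $\Omega+\theta$ also has measure $\mu$, Fact \ref{F:ES} gives
\[
\mu^2d_0^2\leq\frac12\iint\big(d(\tau)-d(\tau')\big)^2=\operatorname{Var}(d)\leq|I|.
\]
So there are $\tau,\tau'\in\Omega$ with $\tau'_n=\tau_n+\theta_n$ for all but at most $r^{|F|}\sqrt{|I|}$ many $n$. If $\Phi$ and $\Phi'$ witness that $\tau,\tau'\in\Omega$, then $\Psi=\Phi'-\Phi$ works.
\end{proof}

The following fusion argument is patterned on those of \cite{HMRS,TR}, but each ultrafilter now handles a whole group of sequences.

\begin{proposition}\label{P:fusion}
Let $J\subseteq\cc+1$ be countable. For $\gamma\in J$ let $U_\gamma\leq G^\omega$ be a countable Kronecker group with $U_\gamma\cap C=0$, and let $\chi_\gamma\in\widehat{U_\gamma}$. Then for all $\Phi_0\in\widehat G$ and $a\in G$ there is $\Phi\in\widehat G$ such that $\|\Phi(a)-\Phi_0(a)\|\leq1/8$ and
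\[
\plim{p_\gamma}\Phi(u(n))=\chi_\gamma(u)\quad\text{for all }\gamma\in J\text{ and }u\in U_\gamma.
\]
\end{proposition}

\begin{proof}
Choose pairwise disjoint sets $A'_\gamma\subseteq A_\gamma\setminus4$, $\gamma\in J$, with $A_\gamma\setminus A'_\gamma$ finite. Since $U_\gamma$ is Kronecker, we can choose for $k\in A'_\gamma$ a set $E_k\subseteq U_\gamma$ of size at most $k$ and $\eps_k>0$ so that
\begin{itemize}
\item $E_k$ is $\eps_k$-free on $I_k$,
\item $\eps_k\to0$ along $A'_\gamma$, and
\item each $u\in U_\gamma$ belongs to $E_k$ for almost all $k\in A'_\gamma$.
\end{itemize}
For all other $k$ put $E_k=\varnothing$, $I_k'=I_k$ and $\Psi_k=0$. Let $H=\{a_j:j\in\omega\}$, with $a_0=a$, be a subgroup of $G$ containing all terms of members of the $U_\gamma$. The set
\[
F_k=\{a_j:j<k\}\cup\{u(n):j<k,\ u\in E_j,\ n\in I_j\}
\]
has at most $k(m_k+1)$ elements.

We define $\Phi_{k+1}=\Phi_k+\Psi_k$ by recursion. Let $k\in A'_\gamma$. As $U_\gamma\cap C=0$, for each $n\in I_k$ the character $\chi_\gamma-\Phi_ke_n$ of $U_\gamma$ extends to some $\theta_n\in C^\perp$. Lemma \ref{L:block} with $r=2^k$, together with \eqref{e:blocks}, gives $\Psi_k$ and $I'_k\subseteq I_k$ such that $|I_k\setminus I_k'|\leq|I_k|/k$,
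\[
\|\Psi_k\|_{F_k}\leq2^{-k},\qquad\text{and}\qquad\|\Phi_{k+1}e_n-\chi_\gamma\|_{E_k}\leq2\eps_k\quad(n\in I'_k).
\]
The $\Phi_k$ converge pointwise on $H$. Extend their limit to $\Phi\in\widehat G$. Then $\|\Phi(a)-\Phi_0(a)\|\leq\sum_{k\geq4}2^{-k}=1/8$, and
\[
\|\Phi e_n-\chi_\gamma\|_{E_k}\leq2\eps_k+2^{-k}\qquad(k\in A'_\gamma,\ n\in I'_k).
\]
So for $u\in U_\gamma$ the values $\Phi(u(n))$ converge to $\chi_\gamma(u)$ along $\bigcup_{k\in A'_\gamma}I'_k$. This set belongs to $p_\gamma$, because $\bigcup_{k\in\omega}I_k'\in\mathcal F$.
\end{proof}

It remains to assign limits. The device of exhausting a group of sequences by countably many subgroups with bases, and assigning limits only to basis elements, is taken from \cite{BHRT}.

\begin{proof}[Proof of Theorem \ref{Th:main}]
Apply Fact \ref{F:cyclic} to $S/C$ for each $S$ in the family given by Theorem \ref{Th:cover}. We obtain Kronecker groups $S_\gamma$, $\gamma<\cc$, such that $C\leq S_\gamma\leq G^\omega$, each $S_\gamma/C$ is a direct sum of cyclic groups, and
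\begin{enumerate}
\item[$(*)$] for every finite $W\subseteq G^\omega$ there are $\gamma<\cc$ and a strictly increasing $\sigma$ with $W\sigma\subseteq S_\gamma$. If $G$ is bounded, the same holds for countable $W$.
\end{enumerate}
If $mg\in C$, then subtracting a constant from $g$ and changing finitely many terms makes $mg=0$. So the generators of $S_\gamma/C$ lift to elements of the same order, and
\[
S_\gamma=C\oplus\bigoplus_{g\in B_\gamma}\langle g\rangle,
\]
where each $g\in B_\gamma$ has infinite or prime power order.

Every $f\in S_\gamma\setminus C$ is eventually one-to-one. Indeed, take $\chi\in C^\perp$ with $\|\chi(f)\|\geq1/3$, and let $m$ witness the Kronecker property for $\{f\}$ and $1/8$. For distinct $n,n'\geq m$, prescribing $\chi$ at $n$ and $0$ at $n'$ shows that $f(n)\neq f(n')$.

Let $M=\{(\gamma,g):\gamma<\cc,\ g\in B_\gamma\}$. Put $\kappa_\infty=r_0(G)$, and $\kappa_{q^k}=|q^{k-1}G[q^k]|$ for $q$ prime and $k\geq1$. Say that an order $o$ \emph{occurs} if some $(\gamma,g)\in M$ has $g$ of order $o$.

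\begin{claim}\label{C:count}
If $o$ occurs, then $\kappa_o\geq\cc$, and at most $\kappa_o$ pairs $(\gamma,g)\in M$ have $g$ of order $o$. Moreover, there is an independent set $X\subseteq G$ with $\kappa_o$ elements of each order $o$ that occurs.
\end{claim}

If $o=q^k$, then $g\mapsto q^{k-1}g$ maps the members of $B_\gamma$ of order $o$ injectively to eventually one-to-one sequences in $q^{k-1}G[q^k]$. So this group is infinite, and (a) gives $\cc\cdot\kappa_o^\omega=\kappa_o$. If $o=\infty$, then $G$ is unbounded. With $n$ as in (b), $g\mapsto ng$ maps the members of $B_\gamma$ of infinite order injectively into $(nG)^\omega$, and $\cc\cdot|nG|^\omega=\kappa_\infty$.

To find $X$, fix a prime $q$ and order lexicographically the pairs $(\xi,k)$ such that $q^k$ occurs and $\xi<\kappa_{q^k}$. The pair $(\xi,k)$ has fewer than $\kappa_{q^k}$ predecessors. So we can recursively choose $x_{\xi,k}\in G[q^k]$ such that the elements $q^{k-1}x_{\xi,k}$ of the vector space $G[q]$ are linearly independent. Then the $x_{\xi,k}$ are independent. Let $X$ consist of these elements, for all $q$, and of $r_0(G)$ independent elements of infinite order. This proves the claim.

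\medskip

Partition $X$ into sets $X_\alpha$, $\alpha<\omega_1$, each with $\kappa_o$ elements of every order $o$ that occurs. Since $Q^{(X)}$ is divisible, there is a homomorphism $\rho\colon G\to Q^{(X)}$ which embeds $\langle x\rangle$ into the $x$-th summand for every $x\in X$. The subgroups
\[
G_\alpha=\Big\{a\in G:\supp\rho(a)\subseteq\bigcup_{\beta<\alpha}X_\beta\Big\}\qquad(\alpha<\omega_1)
\]
form a continuous chain with union $G$, and every sequence in $G$ lies in one of them. By Claim \ref{C:count} there is an injection $(\gamma,g)\mapsto x_{\gamma,g}$ of $M$ into $X$ such that $x_{\gamma,g}$ has the same order as $g$, and $x_{\gamma,g}\in X_\alpha$ implies $\rng(g)\subseteq G_\alpha$. Call $\Phi\in\widehat G$ \emph{coherent} if
\begin{equation}\label{e:coherent}
\Phi(x_{\gamma,g})=\plim{p_\gamma}\Phi(g(n))
\end{equation}
for all $(\gamma,g)\in M$.

\begin{claim}\label{C:coherent}
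Let $U\leq G^\omega$ be a countable Kronecker group with $U\cap C=0$, and let $\chi\in\widehat U$, $\Phi_0\in\widehat G$ and $a\in G$. There is a coherent $\Phi$ such that $\|\Phi(a)-\Phi_0(a)\|\leq1/8$ and $\plim{p_\cc}\Phi(u(n))=\chi(u)$ for all $u\in U$.
\end{claim}

By closing off, find a countable $H\leq G$ which contains $a$ and all terms of members of $U$, and which contains $x_{\gamma,g}$ and $\rng(g)$ whenever $x_{\gamma,g}\in\supp\rho(h)$ for some $h\in H$. The set $M_0=\{(\gamma,g)\in M:x_{\gamma,g}\in H\}$ is countable, and $\rng(g)\subseteq H$ for $(\gamma,g)\in M_0$. For each $\gamma$ appearing in $M_0$ let
\[
U_\gamma=\langle g-x_{\gamma,g}:(\gamma,g)\in M_0\rangle\leq S_\gamma.
\]
If $\sum_gk_g(g-x_{\gamma,g})\in C$, then every $k_gg$ is $0$, and hence so is every $k_gx_{\gamma,g}$. Thus $U_\gamma\cap C=0$. Apply Proposition \ref{P:fusion} to these groups with $\chi_\gamma=0$, together with $U_\cc=U$ and $\chi_\cc=\chi$. Restricting to $H$, we get $\Phi\in\widehat H$ which meets the requirements on $a$ and $U$ and satisfies \eqref{e:coherent} on $M_0$.

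Extend $\Phi$ arbitrarily to $H+G_0$, and then to $H+G_\alpha$ by recursion on $\alpha$, taking unions at limits. At step $\alpha$ consider the elements $x_{\gamma,g}\in X_\alpha\setminus H$. None of them lies in $\supp\rho(b)$ for any $b\in H+G_\alpha$, so the sum of $H+G_\alpha$ and their cyclic groups is direct. For each of them the right side of \eqref{e:coherent} is already defined, and it is annihilated by the order of $x_{\gamma,g}$ if that order is finite. We may therefore use \eqref{e:coherent} to define $\Phi(x_{\gamma,g})$, and then extend to $H+G_{\alpha+1}$. The resulting character is coherent, which proves the claim.

\medskip

Give $G$ the weakest topology in which all coherent characters are continuous. It is a group topology. It is Hausdorff: for $a\neq0$ apply Claim \ref{C:coherent} with $U=0$ and $\|\Phi_0(a)\|\geq1/3$.

By \eqref{e:coherent}, $x_{\gamma,g}=\plim{p_\gamma}g(n)$. Hence every member of $S_\gamma$ has a $p_\gamma$-limit in $G$. Applying $(*)$ to the coordinates of a sequence in $G^k$ gives a subsequence with a $p_\gamma$-limit in $G^k$. So $G^k$ is countably compact for every finite $k$, and for $k=\omega$ if $G$ is bounded.

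Finally, suppose that $G$ has an infinite compact subset. By $(*)$ it contains the range of a one-to-one sequence $f$ belonging to some $S_\gamma$. Write $f=f_0+u$ with $f_0\in C$ and $0\neq u\in\langle B_\gamma\rangle$. By compactness $f$ has a $p_\cc$-limit, so $u$ has a $p_\cc$-limit $a\in G$. Apply Claim \ref{C:coherent} with $U=\langle u\rangle$, $\|\chi(u)\|\geq1/3$ and $\Phi_0=0$. We get a continuous $\Phi$ with $\|\Phi(a)\|\leq1/8$ and $\Phi(a)=\chi(u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
We use two known facts about an infinite pseudocompact group $K$. First, $|K|\geq\cc$, and $|K|^\omega=|K|$ under $\GCH$ \cite{vD2}. Second, either $K$ is bounded or $r_0(K)\geq\cc$ (see \cite{DS98}).

Case (1) is immediate, since $r_0(G)=|G|$ for uncountable torsion-free $G$. In case (2) each $mG[n]$ is a continuous image of a closed subgroup, so it is countably compact, and the two facts give (a) and (b).

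In case (3) each $mG[n]$ is compact, so it is finite or has size $2^\nu$ for some infinite $\nu$. This gives (a). For (b), let $G$ be unbounded, let $\Delta$ be its discrete dual, and choose $n$ so that the infinite cardinal $\nu=|n\Delta|$ is least. The dual of $nG$ is isomorphic to $n\Delta$, so $r_0(G)\leq|nG|=2^\nu$. We need $r_0(G)\geq2^\nu$, which for $\nu=\omega$ is the second fact. If $\nu>\omega$, each $j!\Delta$ contains $\nu$ independent elements of infinite or prime order. Each of them is $j!y$ for some $y$ of infinite order or of prime power order greater than $j$. So we can recursively choose independent $y_{\xi,j}\in\Delta$, for $\xi<\nu$ and $j<\omega$, with $y_{\xi,j}$ of order greater than $j$. Then $G$ maps onto $\prod_{\xi}\prod_j\widehat{\langle y_{\xi,j}\rangle}$, which contains a copy of $\mathbb Z^\nu$ and so has free rank at least $2^\nu$.

In case (4) each $mG$ is pseudocompact, so it is finite or satisfies $|mG|^\omega=|mG|$; below $\cc^{+\omega}$ this follows from Hausdorff's formula. If $G$ is torsion-free we are in case (1). If $G$ is torsion it is bounded, so (b) holds. For its $q$-primary component $G_q$ and $i<j$, the group $q^iG_q[q^j]$ lies between $q^iG_q$ and the socle of $q^iG_q$. So it is finite or has the size of $q^iG_q$, which is of the form $mG$. Every $mG[n]$ is a finite direct sum of such groups, and (a) follows.
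\end{proof}

\section{Concluding remarks and questions}

Theorem \ref{Th:main} is sharp in two respects. Finite powers cannot in general be replaced by the countable power, since $G^\omega$ is never countably compact for a non-trivial free Abelian topological group $G$ \cite{To}. By van Douwen's theorem \cite{vD2}, under $\GCH$ there are no infinite countably compact groups of sizes other than those in Corollary \ref{Cor:main}(1).

The theorem does not settle Question \ref{Q:DS} in full, because above $\cc$ conditions (a) and (b) are not provably necessary. In the forcing models of \cite{DS05} there are countably compact groups whose size has countable cofinality, and unbounded ones with $r_0(G)<|nG|$ for all $n\geq1$. In such groups there are too few independent elements to give every basis sequence a limit of its own. The following are test cases.

\begin{question}
Does $\ZFC$ prove that $\mathbb Q^{(\cc)}\oplus(\mathbb Q/\mathbb Z)^{(\cc^+)}$ admits a countably compact group topology?
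\end{question}

\begin{question}
Does $\cc<\aleph_\omega<2^\cc$ imply that there is a countably compact group of size $\aleph_\omega$?
\end{question}

Finally, our construction uses $\cc$ ultrafilters whatever the size of the group. We do not know whether one can suffice, even for Boolean groups.

\begin{question}[\cite{HMRS}]
Does $\ZFC$ prove that, for some free ultrafilter $p$, there is an infinite topological group without non-trivial convergent sequences in which every sequence has a $p$-limit?
\end{question}

\end{document}
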